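\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\csch}{csch}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the characterisation of entire functions with equal magnitudes on two lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wellershoff determined all pairs of finite order entire functions that have the same magnitude on two given lines. We give a short proof of this result. The quotient of such a pair is invariant under a rotation or a translation, and this leads to a single criterion that covers intersecting and parallel lines in both directions. Only the identity theorem and Hadamard's factorisation theorem are used. We also solve the implicit coefficient condition that arises for parallel lines, and we describe all pairs of arbitrary order.
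\end{abstract}

\section{Introduction}

Suppose that two entire functions $f$ and $g$ satisfy
\[
    \abs{f(z)} = \abs{g(z)}, \qquad z \in \Omega \subseteq \bbC.
\]
\emph{Phase retrieval} asks how $f$ and $g$ are related. The best possible answer is that $f = \rme^{\rmi\alpha} g$ for some $\alpha \in \bbR$, in which case we write $f \sim g$. Through the Bargmann transform, the question includes that of recovering a signal from the magnitude of its Gabor transform.

The main result of Wellershoff's paper \cite[Theorems~6, 8 and 10]{W} gives the answer when $\Omega$ is the union of two lines and $f,g$ have finite order. If the angle between the lines is an irrational multiple of $\pi$, then $f \sim g$, as Jaming \cite{J} had shown. Otherwise, $g$ arises from $f$ by reflecting a rotation or translation invariant family of zeroes and making a constrained change to the exponential factor.

We reprove this characterisation in full (Theorems~\ref{thm:irrational}, \ref{thm:rational} and \ref{thm:parallel}). After a rigid motion, $\Omega = \bbR \cup \ell$. On the line $\ell$, complex conjugation coincides with a \emph{holomorphic} map $S$, which is a rotation or a translation. We exploit this twice. First, it shows that the function $f/g$ itself, and not just its zero set, is invariant under $S$. Secondly, it shows that the canonical product $P$ of the zeroes to be reflected and its mirror image have magnitudes $\abs{P(z)}$ and $\abs{P(Sz)}$ on $\ell$. For a rotation these are equal, and for a translation their linear factors cancel.

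The entire proof is contained in Section~\ref{sec:main}. In Section~\ref{sec:further}, we solve the coefficient condition for parallel lines, and we use the invariance of $f/g$ to remove the growth assumption.

\begin{theorem}\label{thm:all}
    Let either $\ell = \rme^{\rmi\theta}\bbR$ and $w(z) = z^n$, where $\theta \in (0,\pi) \cap \pi\bbQ$ and $n$ is the least positive integer with $n\theta \in \pi\bbZ$, or $\ell = \bbR + \rmi y_0$ and $w(z) = \rme^{\pi z/y_0}$, where $y_0 > 0$. Two non-zero entire functions $f,g$ satisfy $\abs{f} = \abs{g}$ on $\bbR \cup \ell$ if and only if
    \[
        f(z) = c(z)\, U(w(z)), \qquad g(z) = c(z)\, \overline{U(w(\overline z))},
    \]
    for an entire function $c$ and a function $U$ holomorphic on $w(\bbC)$.
\end{theorem}

\section{Notation, preliminaries and earlier work}

\subsection{Notation}

Throughout, $\Omega = \bbR \cup \ell$, where the line $\ell$ and the map $S : \bbC \to \bbC$ are given by one of
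\begin{align*}
    \ell &= \rme^{\rmi\theta}\bbR, & Sz &= \rme^{-2\rmi\theta} z, & \theta &\in (0,\pi), \\
    \ell &= \bbR + \rmi y_0, & Sz &= z - 2\rmi y_0, & y_0 &> 0.
\end{align*}
A rotation and a translation bring any two distinct lines into this position. In both cases,
\begin{equation}\label{eq:S}
    Sz = \overline z, \qquad z \in \ell.
\end{equation}
For a meromorphic function $F$, we write $F^*(z) := \overline{F(\overline z)}$. Zeroes and poles form multisets, so sums, products and equalities involving them respect multiplicities. Given non-zero entire functions $f$ and $g$, we put $h := f/g$, and we let $Z$ be the multiset of zeroes of $h$. The multiset $C$ consists of the common zeroes of $f$ and $g$, each with the smaller of its two multiplicities. By continuity, $\abs{f} = \abs{g}$ on a line if and only if $\abs{h} = 1$ on that line.

\subsection{Preliminaries}

Let $p \in \bbN_0$ and $E(t) := (1-t)\exp\big(\sum_{j=1}^p t^j/j\big)$. If a multiset $A$ contains the origin $m$ times and satisfies
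\begin{equation}\label{eq:genus}
    \sum_{a \in A,\, a \neq 0} \abs{a}^{-p-1} < \infty,
\end{equation}
then
\[
    P_A(z) := z^m \prod_{a \in A,\, a \neq 0} E(z/a)
\]
is an entire function with zeroes $A$. The product converges absolutely, because $\log E(t) = O(\abs{t}^{p+1})$ as $t \to 0$.

\emph{Hadamard's theorem} \cite[Sections~8.22--8.24]{T} states that the zeroes $A$ of a non-zero entire function $F$ of finite order satisfy \eqref{eq:genus} for some $p$, and that $F = \rme^Q P_A$ for a polynomial $Q$. Any $p$ satisfying \eqref{eq:genus} may be used, since increasing $p$ multiplies $P_A$ by the exponential of a polynomial. Whenever $f$ has finite order, we fix such a $p$ for the zeroes of $f$; the choice in \cite{W} is the least one.

\subsection{Earlier work}

For one line, the description by reflection of zeroes goes back to Akutowicz and Walther, and it was established for functions of finite order by Mc~Donald \cite{M}. The one-line factorisation $f = cu$, $g = cu^*$ appears in \cite{M} and, for Hardy spaces, in \cite{JKP}. It is the model for Theorem~\ref{thm:all}.

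Jaming's theorem on irrational angles has short local proofs, valid on general domains. Perez \cite{P} compares Taylor coefficients of logarithms, while Chalendar and Partington \cite{CP} examine how $f/g$ acts on angles. For parallel lines, Liehr \cite[Lemma~2.2]{L} records that the difference of the zero counting functions of $f$ and $g$ is periodic and, separately, that an entire function $A$ with $\lvert \rme^A \rvert = 1$ on both lines is periodic. Lemma~\ref{lem:invariance} below is the same classical double reflection, applied to the whole quotient. The map $S$ is known as the Schwarz function of $\ell$ \cite{D}. We claim no novelty for either device.

The papers \cite{P,CP,L} do not classify the pairs for rational angles or parallel lines, and the only proof of that classification known to us is the one in \cite{W}. It cites the theorems of Mc~Donald and Jaming, sorts the zeroes into orbits over a sector or a strip, and evaluates a quotient of double products in each of the two geometries. From it, we keep the use of Hadamard's theorem, which is the case $f = g$ of the statement, and the idea of reindexing a product by a symmetry of its zeroes. We need neither of the two cited theorems and no decomposition into orbits, and one identity replaces the two product computations.

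\section{Finite order entire functions with equal magnitudes on two lines}\label{sec:main}

We begin with two lemmas that apply to every position of the lines.

\begin{lemma}\label{lem:invariance}
    If $h$ is meromorphic on $\bbC$ and $\abs{h} = 1$ on $\Omega$, then
    \[
        h h^* = 1 \qquad \text{and} \qquad h \circ S = h.
    \]
    In particular, the zeroes $Z$ of $h$ satisfy $SZ = Z$, and the poles of $h$ are $\overline Z$.
\end{lemma}

\begin{proof}
    On $\bbR$, we have $hh^* = \abs{h}^2 = 1$, so $hh^* = 1$ everywhere by the identity theorem. For $z \in \ell$, this gives
    \[
        h(Sz) = h(\overline z) = 1/\overline{h(z)} = h(z),
    \]
    and the identity theorem applies again.
\end{proof}

Let $f$ and $g$ be non-zero and of finite order. We say that they \emph{factor symmetrically with phase $q$} if $0 \notin Z$, $SZ = Z$ and
\begin{equation}\label{eq:factor}
    f = \rme^{Q_f} P_C P_Z, \qquad g = \rme^{Q_g} P_C P_{\overline Z}, \qquad Q_f - Q_g = \rmi q,
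\end{equation}
where $Q_f, Q_g$ are polynomials and $q(z) = \sum_j \delta_j z^j$ has real coefficients.

\begin{lemma}\label{lem:criterion}
    Two non-zero entire functions $f,g$ of finite order satisfy $\abs{f} = \abs{g}$ on $\Omega$ if and only if they factor symmetrically with a phase $q$ such that
    \begin{equation}\label{eq:criterion}
        \Im q(z) = \sum_{b \in Z} \log \abs{\frac{E(z/b)}{E(Sz/Sb)}}, \qquad z \in \ell.
    \end{equation}
\end{lemma}

\begin{proof}
    Suppose that $\abs{f} = \abs{g}$ on $\Omega$. Then $0 \notin Z$, and Lemma~\ref{lem:invariance} shows that $SZ = Z$ and that $f$ and $g$ have the zeroes $C + Z$ and $C + \overline Z$. Hadamard's theorem gives the two factorisations in \eqref{eq:factor}. Since $P_{\overline Z} = P_Z^*$ has the same magnitude as $P_Z$ on $\bbR$, the polynomial $Q_f - Q_g$ is imaginary on $\bbR$. Thus $f$ and $g$ factor symmetrically.

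    Now consider any pair that factors symmetrically. Then $h = \rme^{\rmi q} P_Z/P_Z^*$ has magnitude one on $\bbR$. As $Z$ is the multiset of zeroes of $h$, it is disjoint from $\overline Z$. It is therefore disjoint from $\ell$, because $b \in Z \cap \ell$ would give $\overline b = Sb \in Z$. For $z \in \ell$, equation~\eqref{eq:S} and $SZ = Z$ yield
    \[
        \abs{h(z)} = \rme^{-\Im q(z)} \abs{\frac{P_Z(z)}{P_Z(Sz)}} = \rme^{-\Im q(z)} \prod_{b \in Z} \abs{\frac{E(z/b)}{E(Sz/Sb)}},
    \]
    with an absolutely convergent product. Hence $\abs{h} = 1$ on $\ell$ if and only if \eqref{eq:criterion} holds.
\end{proof}

\subsection{Intersecting lines}

Here $\ell = \rme^{\rmi\theta}\bbR$, and $S$ is the rotation through $-2\theta$.

\subsubsection*{Irrational angles}

This case needs only Lemma~\ref{lem:invariance}, and so no assumption on the order.

\begin{theorem}[{cf.~\cite[Theorem~3.3]{J}, \cite[Theorem~6]{W}}]\label{thm:irrational}
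    Let $\theta \notin \pi\bbQ$. Two entire functions $f,g$ satisfy $\abs{f} = \abs{g}$ on $\bbR \cup \rme^{\rmi\theta}\bbR$ if and only if $f \sim g$.
\end{theorem}

\begin{proof}
    Let $\abs{f} = \abs{g}$ on the two lines. If one function is zero, then so is the other. Otherwise, Lemma~\ref{lem:invariance} shows that $h$ takes the value $h(1)$ at the infinitely many points $\rme^{-2\rmi k\theta}$ of the unit circle. So $h$ is a constant, of magnitude one. The converse is clear.
\end{proof}

\subsubsection*{Rational angles}

\begin{theorem}[{cf.~\cite[Theorem~8]{W}}]\label{thm:rational}
    Let $\theta \in \pi\bbQ$, and let $n$ be the least positive integer with $n\theta \in \pi\bbZ$. Two non-zero entire functions $f,g$ of finite order satisfy $\abs{f} = \abs{g}$ on $\bbR \cup \rme^{\rmi\theta}\bbR$ if and only if they factor symmetrically with a phase $q$ such that $\delta_j = 0$ for all $j \notin n\bbZ$.
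\end{theorem}

\begin{proof}
    Since $Sz/Sb = z/b$, condition~\eqref{eq:criterion} reads $\sum_j \delta_j \sin(j\theta)\, x^j = 0$ for all $x \in \bbR$. Moreover, $\sin(j\theta) = 0$ exactly when $j \in n\bbZ$.
\end{proof}

\subsection{Parallel lines}

Here $\ell = \bbR + \rmi y_0$, and $S$ is the translation by $-2\rmi y_0$.

\begin{theorem}[{cf.~\cite[Theorem~10]{W}}]\label{thm:parallel}
    Two non-zero entire functions $f,g$ of finite order satisfy $\abs{f} = \abs{g}$ on $\bbR \cup (\bbR + \rmi y_0)$ if and only if they factor symmetrically with a phase $q$ such that, for all $z \in \bbR + \rmi y_0$,
    \begin{multline}\label{eq:parallel}
        \sum_{j \geq 1} \delta_j \Im (z^j) = \sum_{b \in Z} \Bigg( \log\abs{1 - \frac{2\rmi y_0}{b}} \\
        + \sum_{j=1}^p \frac1j \Re\bigg[ \Big(\frac zb\Big)^j - \Big(\frac{z}{\overline b + 2\rmi y_0}\Big)^j \bigg] \Bigg).
    \end{multline}
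\end{theorem}

\begin{proof}
    The linear factors of $E(z/b)$ and $E(Sz/Sb)$ are $(b-z)/b$ and $(b-z)/Sb$, and their quotient is $1 - 2\rmi y_0/b$. For $z \in \ell$, the number $Sz/Sb$ is the conjugate of $z/(\overline b + 2\rmi y_0)$. So \eqref{eq:criterion} and \eqref{eq:parallel} agree term by term.
\end{proof}

This completes the proof of the characterisation.

\begin{remark}
    In the notation of \cite{W}, the multiplicity function of $Z$ is $M_{\mathrm d}$, the product $P_C$ is $P_{\mathrm c}$, and $\delta_j = \lambda_j - \mu_j$. The condition $SZ = Z$ is expressed there by writing $P_Z$, $P_{\overline Z}$ and the sum in \eqref{eq:parallel} orbit by orbit. By absolute convergence, this does not change their values. The statements are thus the same, once three details in \cite{W} are corrected.
    \begin{enumerate}
        \item The definition of $M_{\mathrm d}$ should read $\max\{M_f - M_g, 0\}$.
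        \item The number $d$ must be a common bound for the degrees of $Q_f$ and $Q_g$. The degrees can differ, as $f = \rme^{\rmi z^n}$, $g = 1$ shows.
        \item For $\theta = \pi m/n$ in lowest terms, the orbit representatives should be taken from $-\pi/n < \arg z \leq \pi/n$. The sector $-\theta < \arg z \leq \theta$ meets each non-zero orbit $m$ times. For $\theta = 2\pi/5$, $f = 1 + \rmi z^5$ and $g = 1 - \rmi z^5$, it would give $f$ ten zeroes.
    \end{enumerate}
\end{remark}

\section{Further results}\label{sec:further}

\subsection{Solution of the coefficient condition for parallel lines}

Condition~\eqref{eq:parallel} is solved in \cite[Theorem~14]{W} for second order functions by means of a product expansion of $\sinh$. A telescoping sum solves it for every finite order. For $j \geq 1$ and $a \notin 2\rmi y_0\bbZ$, let
\[
    s_j(a) := \lim_{N \to \infty} \sum_{k=-N}^N (a + 2\rmi k y_0)^{-j}.
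\]
For $j = 1$, the limit exists because the terms with indices $\pm k$ add up to $O(k^{-2})$.

\begin{proposition}\label{prop:explicit}
    Let $\ell = \bbR + \rmi y_0$, let $f,g$ factor symmetrically with phase $q$, and let $Z_0$ be the part of $Z$ in the strip $-y_0 < \Im z \leq y_0$. Then \eqref{eq:parallel} holds if and only if $\delta_j = 0$ for $j > p$ and
    \[
        \delta_j = -\frac2j \sum_{a \in Z_0} \Im s_j(a), \qquad 1 \leq j \leq p.
    \]
    These series converge absolutely.
\end{proposition}

\begin{proof}
    Fix $z = x + \rmi y_0$ and $a \in Z_0$, and put $b_k := a + 2\rmi k y_0$. The term of \eqref{eq:parallel} with $b = b_k$ is
    \[
        \log\abs{\frac{b_{k-1}}{b_k}} + \sum_{j=1}^p \frac1j \Re\big[ z^j b_k^{-j} - \overline z^{\,j} b_{k-1}^{-j} \big].
    \]
    Sum over $\abs{k} \leq N$ and let $N \to \infty$. The logarithms add up to $\log\abs{b_{-N-1}/b_N}$, which tends to zero. The sums of $b_k^{-j}$ and of $b_{k-1}^{-j}$ both tend to $s_j(a)$. Hence \eqref{eq:parallel} becomes
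    \[
        \sum_{j \geq 1} \delta_j \Im (z^j) = -\sum_{a \in Z_0} \Bigg( \sum_{j=1}^p \frac2j \Im s_j(a)\, \Im (z^j) \Bigg),
    \]
    where the sum over $a$ converges absolutely for each $x$.

    As a polynomial in $x$, the function $\Im (z^j)$ has degree exactly $j-1$. The $p$ coefficients in each bracket are therefore fixed linear combinations of its values at $x = 1,\dots,p$, so they are absolutely summable over $a$. We may thus exchange the two sums and compare the coefficients of the linearly independent polynomials $\Im (z^j)$.
\end{proof}

\begin{remark}
    The classical partial fraction expansions give
    \[
        s_1(a) = \frac{\pi}{2y_0}\coth\frac{\pi a}{2y_0}, \qquad s_2(a) = \frac{\pi^2}{4y_0^2}\csch^2\frac{\pi a}{2y_0},
    \]
    so $p = 2$ recovers the two coefficient formulas of \cite[Theorem~14]{W}. That theorem concerns the set $\bbR + \rmi y_0\bbZ$. By Lemma~\ref{lem:invariance}, equality of magnitudes on this set is equivalent to equality on $\Omega$.
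\end{remark}

\subsection{Entire functions of arbitrary order}

We now replace Hadamard's theorem by that of Weierstrass \cite[Theorem~15.11]{R}: every locally finite multiset in a domain $X \subseteq \bbC$ is the multiset of zeroes of a function holomorphic on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
    Let $X := w(\bbC)$, which is $\bbC$ or $\bbC \setminus \{0\}$. The fibres of $w$ are the orbits of $S$, and $w' \neq 0$ away from the origin. So the functions $u = U \circ w$, with $U$ holomorphic on $X$, are exactly the entire functions with $u \circ S = u$. (For $w = z^n$, the singularity of $U$ at $0$ is removable.) Every such function satisfies $\abs{u^*} = \abs{u}$ on $\Omega$ by \eqref{eq:S}. Since the asserted factorisation reads $f = cu$, $g = cu^*$, it implies that $\abs{f} = \abs{g}$ on $\Omega$.

    Conversely, let $\abs{f} = \abs{g}$ on $\Omega$. Then $0 \notin Z$, and $SZ = Z$ by Lemma~\ref{lem:invariance}. Every compact subset of $X$ is the image under $w$ of a compact set, so the set $w(Z)$ is locally finite in $X$. Weierstrass' theorem provides an entire function $v = V \circ w$ whose multiset of zeroes is $Z$. The poles of $h$ are $\overline Z$, so
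    \[
        h = \rme^{2\rmi\varphi}\, v/v^*
    \]
    for an entire function $\varphi$, which is real on $\Omega$. Hence $\varphi^* = \varphi$, and
    \[
        \varphi(Sz) = \varphi(\overline z) = \overline{\varphi(z)} = \varphi(z), \qquad z \in \ell,
    \]
    so that $\varphi \circ S = \varphi$. The function $u := \rme^{\rmi\varphi} v$ is thus invariant under $S$, has the zeroes $Z$, and satisfies $h = u/u^*$. It follows that $c := f/u$ is entire and that $g = f/h = cu^*$.
\end{proof}

\begin{remark}
    For second order functions and parallel lines, a factorisation with explicit products in $\rme^{\pm\pi z/y_0}$ is given in \cite[Appendix~B]{W}, following ideas of Gr\"ochenig.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CP}
I.~Chalendar and J.~R.~Partington, Phase retrieval on circles and lines, arXiv:2403.16255, 2024.

\bibitem{D}
P.~J.~Davis, \emph{The Schwarz Function and Its Applications}, Carus Mathematical Monographs 17, Mathematical Association of America, 1974.

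\bibitem{J}
P.~Jaming, Uniqueness results in an extension of Pauli's phase retrieval problem, \emph{Appl. Comput. Harmon. Anal.} 37 (2014), 413--441.

\bibitem{JKP}
P.~Jaming, K.~Kellay and R.~Perez~III, Phase retrieval for wide band signals, \emph{J. Fourier Anal. Appl.} 26 (2020), Paper No.~54.

\bibitem{L}
L.~Liehr, Arithmetic progressions and holomorphic phase retrieval, arXiv:2308.05722, 2023.

\bibitem{M}
J.~N.~Mc~Donald, Phase retrieval and magnitude retrieval of entire functions, \emph{J. Fourier Anal. Appl.} 10 (2004), 259--267.

\bibitem{P}
R.~Perez~III, A note on the phase retrieval of holomorphic functions, \emph{Canad. Math. Bull.} 64 (2021), 779--786.

\bibitem{R}
W.~Rudin, \emph{Real and Complex Analysis}, third edition, McGraw-Hill, 1987.

\bibitem{T}
E.~C.~Titchmarsh, \emph{The Theory of Functions}, second edition, Oxford University Press, 1939.

\bibitem{W}
M.~Wellershoff, Phase retrieval of entire functions and its implications for Gabor phase retrieval, arXiv:2202.03733. Theorem numbers refer to the revised version.

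\end{thebibliography}

\end{document}
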